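# Local limit theorems and optimal rates for heavy-tailed configuration models at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhara, van der Hofstad, van Leeuwaarden and Sen proved that the rescaled sizes and the surpluses of the largest components of a critical configuration model with degree exponent $\tau\in(3,4)$ converge in distribution. We prove the corresponding local limit theorem, uniformly in all sizes and surpluses and with its first correction term. In particular, the limit has a smooth density and approximates the unscaled sizes in total variation. For power-law degrees the error is $O(n^{-(4-\tau)/(\tau-1)})$, and this exponent is optimal. The local limit theorem extends to uniform simple graphs. We impose two regularity conditions on the degrees and show that neither can be dropped: under the original hypotheses alone, the limit law can be singular.

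## 1. Introduction

Aldous [1] described the largest components of the critical Erdős–Rényi graph by the excursions of a Brownian motion with parabolic drift. When the degrees have infinite third moment, a thinned Lévy process from the family of Aldous and Limic [2] takes its place, as first shown for rank-one random graphs in [5]. For the configuration model, Joseph [14] treated i.i.d. power-law degrees. Dhara, van der Hofstad, van Leeuwaarden and Sen [9] obtained the joint limit of sizes and surpluses for general heavy-tailed degrees. Metric space limits followed in [3, 4, 7].

These results concern weak convergence. They give neither the probability that a component has a prescribed size nor a rate of convergence. For the Erdős–Rényi graph, a local limit theorem is due to van der Hofstad, Kager and Müller [10]. Hu and Sun [11] recently found local asymptotics for component counts in inhomogeneous graphs of the Brownian class. We know of no such result, and of no rate, in the heavy-tailed class.

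**Our main contribution.** Under Assumption 1 below, we prove the following:

1. The sizes and surpluses of the $r$ largest components satisfy a uniform local limit theorem with a first correction term.
2. This term gives the total variation distance to the rounded limit, up to an explicit error.
3. The local limit theorem remains true conditionally on simplicity.
4. For power-law degrees the error is $O(n^{-(4-\tau)/(\tau-1)})$. This cannot be improved, even for the size of the largest component alone.

### 1.1. The model

Let $\mathbf d=(d_1\ge\dots\ge d_n)$ be positive integers with even sum $\ell$; isolated vertices are ignored. Let $n_k$ count the vertices of degree $k$. The multigraph $\mathrm{CM}_n(\mathbf d)$ is a uniform pairing of the half-edges, of which vertex $i$ has $d_i$. Conditionally on being simple, it is a uniform simple graph with these degrees.

List its components $\mathscr C_{(1)},\mathscr C_{(2)},\dots$ by decreasing number of vertices, breaking ties arbitrarily. A component with $k$ vertices and $e$ edges has surplus $\mathrm{SP}=e-k+1$. Fix $r\ge1$ and put
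$$\mathbf Z=\big(|\mathscr C_{(t)}|,\mathrm{SP}(\mathscr C_{(t)})\big)_{t\le r}.$$

### 1.2. Definitions and notation

Given a scale $a\ge1$, to be thought of as $(\sum_i d_i^3)^{1/3}$, define
$$b=\frac\ell a,\qquad \lambda_{\mathbf d}=\frac1{a^2}\sum_i d_i(d_i-2),\qquad \sigma_{\mathbf d}=\frac1{a^3}\sum_i d_i(d_i-2)^2 .$$

For $\boldsymbol\theta\in\ell^3\setminus\ell^2$ with positive entries, and independent exponential variables $E_i$ of rates $\theta_i$, let
$$S(t)=\lambda t+\sum_i\theta_i\big(\mathbf 1_{\{E_i\le t\}}-\theta_it\big).$$
Place Poisson marks at rate $S(t)-\inf_{u\le t}S(u)$. Let $\gamma_t$ be the length of the $t$-th longest excursion of $S$ above its infimum, and $N_t$ its number of marks. In our normalization, the hypothesis of [9] is:

**(D)** The scale $a$ varies regularly in $n$ with index $1/(\tau-1)$. We have $d_i/a\to\theta_i$, $\lambda_{\mathbf d}\to\lambda$ and $\lim_K\limsup_n a^{-3}\sum_{i>K}d_i^3=0$. The degree of a uniform vertex converges in law, with two moments, to some $D$ with $\mathbb P(D=1)>0$.

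Under (D), Theorem 2 of [9] gives
$$\big(|\mathscr C_{(t)}|/b,\mathrm{SP}(\mathscr C_{(t)})\big)_{t\le r}\xrightarrow{d}(\gamma_t,N_t)_{t\le r}.\tag{1.1}$$
We use (1.1) only to identify the limit.

Let $\mathcal P(B,\beta)$ be the set of triples $(\lambda,\sigma,\boldsymbol\theta)$ with $\theta_i\ge0$, $|\lambda|\le B$, $\sigma\le B$ and
$$\sigma-\sum_i(|\theta_i|^3-u^3)_+\ge u^{1-\beta}/B\qquad(0<u\le1).\tag{1.2}$$
With both sequences in decreasing order and padded with zeros, put
$$\Delta_1=|\lambda_{\mathbf d}-\lambda|+|\sigma_{\mathbf d}-\sigma|,\qquad \Delta_2=\frac1a+\sum_i\big|(d_i/a)^4-\theta_i^4\big|.$$
For a vector $\mathbf x$ of rescaled sizes and a vector $\mathbf s$ of surpluses, write
$$H=\max_t x_t+1/\min_t x_t+\max_t s_t.$$

### 1.3. Main results

**Assumption 1.** For constants $A\ge2$ and $\beta\in(0,1/2]$:

(i) (*Critical window*) $\sum_i d_i^3\le Aa^3$ and $|\lambda_{\mathbf d}|\le A$.

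(ii) (*Intermediate degrees*) $\sum_i\min(d_i/a,u)^3\ge u^{1-\beta}/A$ for $1/a\le u\le1$.

(iii) (*Aperiodicity*) The set $\{k\le A:n_k\ge\ell/A\}$ contains $1$, and the numbers $k-1$, for $k$ in this set, have greatest common divisor $1$.

Constants $c,C>0$ depend only on $r,A,\beta$ and may change from line to line. We always assume $a\ge C$.

**Theorem 1** (Local limit theorem). *For each $(\lambda,\sigma,\boldsymbol\theta)\in\mathcal P(A,\beta)$ there is a probability density $f(\mathbf x;\mathbf s)$ on $\{x_1\ge\dots\ge x_r>0\}\times\mathbb N_0^r$ with the following properties. It is smooth in $\mathbf x,\lambda,\sigma$. It and its first derivatives are bounded by $Ce^{-H^c}$. Under Assumption 1, for all integers $k_1>\dots>k_r\ge1$ and all $\mathbf s$,*
$$\Big|b^r\,\mathbb P(\mathbf Z=(\mathbf k,\mathbf s))-f-(\lambda_{\mathbf d}-\lambda)\partial_\lambda f-(\sigma_{\mathbf d}-\sigma)\partial_\sigma f\Big|\le C(\Delta_1^2+\Delta_2)\,e^{-H^c},$$
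*where the functions are evaluated at $(\mathbf k/b;\mathbf s)$.*

*If (D) also holds and $\sigma=\sum_i\theta_i^3$, then $\Delta_1+\Delta_2\to0$ and $f$ is the density of the limit in (1.1).*

Derivatives on the boundary of the parameter set are one-sided. From now on, $(\gamma_t,N_t)_{t\le r}$ denotes a vector with density $f$.

**Theorem 2** (Total variation). *Under Assumption 1,*
$$d_{\rm TV}\big(\mathbf Z,(\lceil b\gamma_t\rceil,N_t)_{t\le r}\big)=\tfrac12\big\|(\lambda_{\mathbf d}-\lambda)\partial_\lambda f+(\sigma_{\mathbf d}-\sigma)\partial_\sigma f\big\|_1+O(\Delta_1^2+\Delta_2).$$
*The same holds for the sizes alone, with $\sum_{\mathbf s}f$ in place of $f$.*

**Theorem 3** (Simple graphs). *Under Assumption 1 and conditionally on simplicity, both the total variation distance above and $\sup|b^r\mathbb P(\mathbf Z=(\mathbf k,\mathbf s))-f(\mathbf k/b;\mathbf s)|$, taken over the $\mathbf k,\mathbf s$ of Theorem 1, are at most*
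$$C\big(\Delta_1+\Delta_2+(a^2/\ell)(\log a)^C\big).$$

Assumption 1(ii) at $u=1/a$ gives $a^2/\ell\le Aa^{-\beta}$, so the last term tends to zero.

**Theorem 4** (Optimal rate). *Let $\tau\in(3,4)$, $\lambda\in\mathbb R$, $\theta_i\asymp i^{-1/(\tau-1)}$ and $\sigma=\sum_i\theta_i^3$. Suppose that $a\asymp n^{1/(\tau-1)}$, $\max_{i\le n}|d_i-a\theta_i|=O(1)$, $\lambda_{\mathbf d}=O(1)$, and that Assumption 1(iii) holds. Then, for $\mathrm{CM}_n(\mathbf d)$, the two errors in Theorem 3 are*
$$O\big(|\lambda_{\mathbf d}-\lambda|+n^{-(4-\tau)/(\tau-1)}\big).$$
*For every $\tau$ and $\lambda$ there are such $\boldsymbol\theta$ and degree sequences with $\lambda_{\mathbf d}=\lambda+O(a^{-2})$ and*
$$d_{\rm TV}\big(|\mathscr C_{(1)}|,\lceil b\gamma_1\rceil\big)\asymp n^{-(4-\tau)/(\tau-1)}.$$

**Remark 1.** After enlarging $A$, one may match the parameters to the degrees by taking $\lambda=\lambda_{\mathbf d}$, $\sigma=\sigma_{\mathbf d}$ and $\theta_i=(d_i-2)_+/a$ (see Lemma 5). The errors in Theorems 1 and 2 are then $O(1/a)$.

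## 2. Important examples

### 2.1. Regularly varying degrees

Section 2 of [9] verifies (D) for the quantiles of a critical law $D$ with regularly varying tail. It does the same for i.i.d. samples from $D$, almost surely under a coupling.

Fix $\alpha'\in(1/(\tau-1),1/2)$. In both examples, Potter's bounds give $d_i\ge c\,a\,i^{-\alpha'}$ for $i\le cn$. So for $u\ge1/a$ the first $\lceil u^{-1/\alpha'}\rceil$ degrees are at least $cua$. This gives (ii) with $\beta=\min(1/\alpha'-2,1/2)$. Condition (i) follows from (D), and (iii) holds if $\gcd\{k-1:k\ge1,\ \mathbb P(D=k)>0\}=1$. Theorems 1–3 therefore cover all aperiodic cases of these examples, conditionally on the degrees in the i.i.d. case.

### 2.2. Finite third moment

With $a=n^{1/3}$, condition (ii) is automatic, and we obtain a local form of the limit theorem of [8]. If the fourth moments are bounded, the choice $(\lambda_{\mathbf d},\sigma_{\mathbf d},\mathbf 0)$ gives the error $O(n^{-1/3})$.

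### 2.3. Hypothesis (D) is not enough

If all degrees are odd, then every component has even size. So (iii) cannot be dropped.

For (ii) we adapt Orey's lacunary construction [16]. Let $\epsilon_k=2^{-4^k}$, and let $\boldsymbol\theta$ consist of $\epsilon_k^{-2}$ copies of $\epsilon_k$ for each $k\ge1$. Take $d_i=\lceil a\theta_i\rceil$ for slowly growing numbers of indices $i$. Give the other vertices degrees $1,2,3$ in positive proportions, chosen so that $\lambda_{\mathbf d}\to\lambda$. Then (D), (i) and (iii) hold.

Let $S_k$ be the part of the series defining $S$ with $\theta_i<\epsilon_k$. Then
$$S(t)+(k-\lambda)t-S_k(t)\in\epsilon_k\mathbb Z .$$
Since $\sum_{\theta_i<\epsilon_k}\theta_i^3\le2\epsilon_k^4$, splitting $S_k$ into a martingale and its compensator gives $\mathbb E\sup_{t\le T}|S_k(t)|\le C_T\epsilon_k^2$. The left limits of $S$ at the two ends of an excursion agree. By Borel–Cantelli, almost surely the longest excursion length $\gamma$ satisfies
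$$\operatorname{dist}\big((k-\lambda)\gamma,\epsilon_k\mathbb Z\big)\le2\epsilon_k^{3/2}\quad\text{for all large }k.$$
The reals with this property form a null set. So the limit in (1.1) is singular and has no density.

## 3. Discussion

**Relation to earlier methods.** Recovering the law of the largest components from expected component counts is standard for the Erdős–Rényi graph [10, 13, 17]. Direct estimates of the resulting alternating sums lose too much to give a sharp rate. We instead adapt the polynomial method that Chen, Garza-Vargas, Tropp and van Handel [6] developed for random matrices. There, crude bounds on a discrete set of parameters become derivative bounds through Markov's inequality. Here the parameters include the whole degree sequence, and the discrete set consists of other, smaller configuration models.

**Open problems.** We do not treat periodic degrees. We do not know whether the last term in Theorem 3 is sharp. We also do not show that $\partial_\sigma f\not\equiv0$ for every $\boldsymbol\theta$.

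**Overview of the proofs.** Section 4 gives crude tail bounds. Section 5 approximates expected component counts by polynomials. Section 6 bounds these polynomials and proves Theorems 1 and 2. Sections 7 and 8 prove Theorems 3 and 4.

## 4. Tail bounds from the exploration process

Put
$$h=1/a,\quad g=1/b,\quad w_i=hd_i,\quad y_i=w_i-2h,\quad m_p=\sum_iw_iy_i^p.$$
Then $|y_i|\le w_i$, $\sum_iw_i=b$, $m_1=\lambda_{\mathbf d}$ and $m_2=\sigma_{\mathbf d}$.

### 4.1. Admissible degree sequences

We need a slightly larger class than Assumption 1 allows. Fix $B\ge\max(A,10)$. Call $(\mathbf d,a)$ *admissible* if $a$ is large, $|\lambda_{\mathbf d}|,\sigma_{\mathbf d},\ell/a^3\le B$, the pair $(\sigma_{\mathbf d},\mathbf y)$ satisfies (1.2), and
$$\sum_iw_i\big(1-\cos(\phi+vy_i)\big)\ge b\phi^2/B\qquad(|\phi|\le\pi,\ v\in\mathbb R).\tag{4.1}$$

**Lemma 5.** *Assumption 1 implies admissibility for a suitable $B$. Admissibility implies $\sum_iw_i^3\le C$, $\ell\ge ca^{2+\beta}$ and, for $h\le u\le1$,*
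$$\sum_i\min(|y_i|,u)^3\ge cu^{1-\beta},\qquad\sum_{|y_i|\le u}|y_i|^3\ge cu^{3/2}.\tag{4.2}$$

*Proof.* The left side of (1.2) equals $\kappa+\sum_i\min(|y_i|,u)^3$, where $\kappa=2h\sum_{d_i\ge3}y_i^2$. Also
$$h^3n_1+h\lambda_{\mathbf d}=h\sum_{d_i\ge3}w_iy_i\in[\kappa/2,3\kappa/2].\tag{4.3}$$

Under Assumption 1 we have $\ell\ge a^{2+\beta}/A$ and $n_1\ge\ell/A$. So $\kappa\ge ch^3\ell\ge ch^{1-\beta}$, which gives (1.2) for $u\le h$. For $u\ge h$, use (ii) and
$$\sum_i\min(w_i,u)^3\le4\sum_i\min(|y_i|,u)^3+32h^3\ell.$$
The vectors $(1,k-2)$, with $k$ as in (iii), generate $\mathbb Z^2$. So $\phi$ is a bounded integer combination of the angles $\phi+vh(k-2)$, which gives (4.1).

Now assume admissibility. Since $w_i\le3|y_i|$ unless $d_i=2$, we have $\sum_i w_i^3\le C$. By (1.2) at $u=h$ and (4.3), $h^{1-\beta}/B\le4h^3n_1+3Bh$. Hence $h^3n_1\ge ch^{1-\beta}$ and $h^3n_1\ge c\kappa$. This gives the bound on $\ell$ and the first part of (4.2). Finally, (1.2) at $u'=u^{3/2}/(2B)$ gives
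$$u'/B\le C\sum_{|y_i|\le u}|y_i|^3+B(u'/u)^3,$$
and the last term equals $u'/(4B)$. ∎

In Sections 4–6 all pairs $(\mathbf d,a)$ are admissible. In particular $b\ge a$ and $\sum_id_i^2\le3\ell$.

### 4.2. The exploration

To explore the component $\mathscr C(i)$ of $i$, declare the half-edges of $i$ active. At each step, reveal the partner of the first active half-edge and deactivate both. If the partner belongs to a new vertex, activate its other half-edges. Otherwise call the step a *surplus step*. Let $A_l$ count the active half-edges after $l$ steps. The time $T_i$ at which it hits zero is the number of edges of $\mathscr C(i)$, so $|\mathscr C(i)|\le2T_i$.

We then restart from a remaining vertex chosen proportionally to its degree. New vertices thus appear in size-biased order. Given the completed components, the rest is a configuration model. We repeatedly use that $\sum(d_l-2)\ge-2$ over any connected set.

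**Lemma 6.** *Condition on fewer than $a^2$ components, and let $i$ lie outside them. Then*
$$\mathbb E\min(T_i,b/L)\le Cw_ibL^{-\beta/2}\quad(1\le L\le a),\qquad\mathbb P(|\mathscr C(i)|\ge b/L)\le CLw_i\quad(L\ge1).$$
*If $\Xi_L$ counts the components with at least $b/L$ vertices, then, without conditioning, $\mathbb E\binom{\Xi_L}j\le(CL^2)^j/j!$ for $j\le a^2$.*

*Proof.* For the first bound we may take $L$ large. Put $u=L^{1/(1+\beta)}\le a/2$. From $e^{-uy}-1+uy\le uy(1-e^{-uy})$ and $2hu\le1$ we get $w_l(1-e^{-uy_l})\ge2huy_l$.

The set $V$ of vertices already seen is a union of at most $a^2$ connected sets, so $\sum_Vy_l\ge-2a$. By (4.2),
$$\sum_{l\notin V}w_l(e^{-uy_l}-1)\ge-(B+4)u+cu^2\sum_l\min(|y_l|,1/u)^3\ge cL.$$
Let $T'$ be the first time that $A_l=0$ or $uhA_l\ge1$. Surplus steps only decrease $A_l$. So before $T'$ the process $1-e^{-uhA_l}$ has drift at most $-cL/b$. Optional stopping gives
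$$uw_i\ge(1-e^{-1})\,\mathbb P(A_{T'}>0)+c(L/b)\,\mathbb ET'.$$
Hence $\mathbb E\min(T_i,b/L)\le Cuw_ib/L$, which is the first bound. The second follows from its case $L=1$.

Summing the second bound over $i$ shows that the conditional mean number of further components counted by $\Xi_L$ is at most $CL^2$. Induction on $j$ gives the last claim. ∎

**Lemma 7.** *Let $1\le L\le\sqrt a$. Except with probability $a^Ce^{-L^c}$, every component has at most $Lb$ vertices and surplus at most $L$, and at least $r+1$ components have more than $b/L$ vertices.*

*Proof.* We may take $L$ large. Let $C\le t\le\sqrt a$. Call an event *likely* if it fails with probability at most $a^Ce^{-ct}$.

*Sizes.* As in [1], generate the size-biased order by independent exponential clocks of rates $w_l$. Let $V_t$ be the set of clocks that ring by time $t$, and put $Y_t=\sum_{l\in V_t}y_l$. Then $bt/2\le\mathbb E|V_t|\le bt$, $\operatorname{Var}Y_t\le Bt$, and
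$$\frac{d}{dt}\mathbb EY_t=e^{-2ht}\Big(\lambda_{\mathbf d}-\sum_lw_ly_l(1-e^{-ty_l})\Big).$$
The sum has nonnegative terms. By (4.2) it lies between $ct^\beta$ and $Ct$ for $t\ge1$. By Bernstein's inequality, it is likely that
$$bt/4\le|V_t|\le2bt,\qquad-Ct^2\le Y_t\le-t.$$
If we start from $i$ and $|\mathscr C(i)|>|V_t|$, then $V_t\cup\{i\}$ is connected, so $Y_t\ge-B-2$. A union bound over $i$ shows that likely all components have at most $2bt$ vertices.

*Surpluses.* While the discovered set $V$ is connected,
$$\sum_{l\notin V}w_ly_l=\lambda_{\mathbf d}-\sum_Vy_l^2-2h\sum_Vy_l\le B+1.$$
Hence $\sum_{l\notin V}w_l(e^{y_l}-1)\le C$, and $\exp(hA_l-Cl/b)$ is a supermartingale up to time $\min(T_i,4bt)$. So likely $A_l\le Cta$ up to that time.

Among the first $4bt$ steps, a step with $A_l\le Cta$ is a surplus step with probability at most $Ct/b$. Likely there are at most $Ct^2$ such steps, and then $T_i<4bt$. Thus it is likely that every component has surplus at most $Ct^2$, and that $A_l\le Cta$ throughout its exploration from any starting vertex. Taking $t=c\sqrt L$ proves the upper bounds.

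*Lower bound.* Take $t=L^{\beta/5}$ and start from a size-biased vertex. As above, likely the first $4bt$ steps contain at most $Ct^2$ surplus steps, and so discover all of $V_t$. When the last vertex of $V_t$ is found, twice the number of components started equals $A_l-aY_t$ plus twice the number of surplus steps. This is likely at most $Ct^2a$.

Consider those of the first $Ct^2a$ components that start within $4bt$ steps. Their starting vertices have conditional mean degree at most $C$. By Lemma 6, the conditional means of their variables $\min(T,b/L)$ sum to at most $Ct^2bL^{-\beta/2}\le b/4$. By Chernoff's bound, these variables sum to at most $b$, except with probability $e^{-L/2}$.

So at least $bt/4-2b$ vertices lie in components with more than $b/L$ edges. The size bound with $\sqrt t$ in place of $t$ shows that there are at least $r+1$ such components. Each has more than $b/L-Ct^2\ge b/(2L)$ vertices. Replacing $L$ by $L/2$ completes the proof. ∎

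## 5. Polynomial approximation of component counts

Let $R(\mathbf k,\mathbf s)$ be the expected number of ordered $j$-tuples of distinct components with sizes $k_1,\dots,k_j$ and surpluses $s_1,\dots,s_j$.

**Proposition 8.** *There is a constant $C_1$ with the following property. Let $Q\ge C_1$ and $j,s_1,\dots,s_j\le Q$. Then there is a real polynomial $P$ of degree at most $Q^{C_1}$ in $x_1,\dots,x_j,h,g$ and $(m_p)_{1\le p\le Q^{C_1}}$ such that*
$$|b^jR(\mathbf k,\mathbf s)-P|\le e^{-Q}$$
*for every admissible pair with $a\ge Q^{C_1}$ and all $x_t=k_t/b\in[1/Q,Q]$.*

The coefficients of $P$ do not depend on $(\mathbf d,a)$. The proof starts from an exact count. For $p\ge3$ put
$$\pi_p(y)=(y+h)y(y-h)\cdots(y-(p-3)h),$$
so that $\pi_p(y_i)=h^{p-1}(d_i-1)\cdots(d_i-p+1)$. For a polynomial $\Pi(z,\eta_3,\eta_4,\dots)$ define
$$\Lambda_0\Pi=\Pi(0,0),\qquad\Lambda_1\Pi=\frac h2\Pi(0,0)+\frac12\int_0^a[\eta_3]\Pi\,dz,$$
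$$\Lambda_s\Pi=\sum_\nu\frac{K_\nu}{\prod_p(p!)^{\nu_p}}\int_0^a\frac{z^{E-2}}{(E-2)!}\,[\eta^\nu]\Pi\,dz\qquad(s\ge2).$$
Here $[\eta^\nu]$ extracts a coefficient, and the sum is over $\nu=(\nu_p)_{p\ge3}$ with $\sum_p(p-2)\nu_p=2s-2$. Further, $E=\frac12\sum_pp\nu_p\in[2,3s]$, and $K_\nu\le(2E)!$ counts the connected pairings of a vertex set with $\nu_p$ vertices of degree $p$.

**Lemma 9.** *If the degrees in a vertex set $V$ sum to $2e$, where $e=|V|+s-1$, then the number of connected pairings on $V$ is*
$$(e-1)!\,a^s\prod_{i\in V}d_i\cdot\Lambda_s\prod_{i\in V}\Big(1+zy_i+\sum_{p=3}^{2s+1}\eta_p\pi_p(y_i)\Big).$$

Lemma 9 is proved in Appendix A.

*Proof of Proposition 8.* The constant $C_1$ is chosen last, so $a$ exceeds every power of $Q$ that appears below. Put $M=\ell/2$ and $e_t=k_t+s_t-1$. Let $\bar x,\bar k,\bar e$ be the sums of the $x_t,k_t,e_t$.

**Step 1: an integral formula.** Let $\xi_t=x_te^{\mathrm i\phi_t}$, and define
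$$G(y)=\sum_{t\le j}\xi_te^{(\mathrm iv_t-z_t)y}\Big(1+z_ty+\sum_{p=3}^{2s_t+1}\eta_{t,p}\pi_p(y)\Big),$$
$$\Omega=e^{2h\sum_t(z_t-\mathrm iv_t)(s_t-1)}\,(1+2hG(0))^{-M}\prod_i\big(1+w_iG(y_i)\big).$$
Note that $G(0)=\sum_t\xi_t$. For a function $\Psi$ of $\phi$, put
$$I(\Psi)=\int_{[-\pi,\pi]^j}e^{-\mathrm i\mathbf k\cdot\phi}(1+2hG(0))^M\,\Psi\,\frac{d\phi}{(2\pi)^j},\qquad\langle\Psi\rangle=\frac{I(\Psi)}{I(1)}.$$
Since $2hx_t=k_t/M$, the multinomial theorem gives
$$I(1)=\frac{M!}{(M-\bar k)!}\prod_t\frac{(k_t/M)^{k_t}}{k_t!},\qquad\Big\langle\prod_t\xi_t^{p_t}\Big\rangle=\frac{\prod_t\prod_{u=0}^{p_t-1}(x_t-ug)}{\prod_{u=1}^{\sum_tp_t}(1-2h\bar x+2uhg)}.\tag{5.1}$$

Expanding $\prod_i(1+w_iG(y_i))$ gives a sum over disjoint vertex sets $V_1,\dots,V_j$. Integration over $\phi_t$ imposes $|V_t|=k_t$. Integration over $v_t\in[-\pi a,\pi a]$ imposes $\sum_{V_t}(d_i-2)=2s_t-2$. Any $\bar e$ prescribed disjoint pairs are present with probability $(\ell-2\bar e-1)!!/(\ell-1)!!$. So Lemma 9 yields
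$$b^jR=U\cdot\Lambda\int_{[-\pi a,\pi a]^j}\langle\Omega\rangle\,\frac{dv}{(2\pi)^j},\tag{5.2}$$
where $\Lambda$ applies $\Lambda_{s_t}$ in $(z_t,\eta_{t,\cdot})$ for each $t$, and
$$U=\prod_{u=0}^{\bar k-1}\frac{\ell-2u}{\ell-2u-1}\cdot\frac{\ell^{\bar e-\bar k}(\ell-2\bar e-1)!!}{(\ell-2\bar k-1)!!}\cdot\prod_t\frac{(k_t+s_t-2)!}{k_t!\,b^{s_t-2}}.\tag{5.3}$$

**Step 2: expansion of $\Omega$.** Suppose that $|\eta_{t,p}|\le1$, and that $|v_t|$ and $z_t$ are at most a fixed power of $Q$. For a suitable $\rho=Q^{-C}$, the function
$$\chi(y,h)=\frac{\log(1+(y+2h)G(y))}{y+2h}$$
is analytic and bounded by $Q^C$ for complex $|y|,|h|\le4\rho$.

Let $\Omega(\zeta)$ be $\Omega$ with $h,y_i,w_i$ multiplied by $\zeta$. Write $\chi_0,\chi_1$ for $\chi,\partial_y\chi$ at $(0,\zeta h)$. Apart from its first exponential factor, $\Omega(\zeta)$ equals
$$e^{\zeta^2m_1\chi_1}\prod_i\big(1+\zeta w_iG(\zeta y_i)\big)e^{-\zeta w_i(\chi_0+\zeta y_i\chi_1)}.$$
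Let $|\zeta|\le2$. By Cauchy's estimate, a factor with $|y_i|\le\rho$ has modulus at most $\exp(Q^Cw_iy_i^2)$. There are at most $B\rho^{-3}$ other factors, each analytic and at most $e^{Q^C}$. Therefore
$$|\Omega(\zeta)|\le e^{Q^C}\qquad(|\zeta|\le2).\tag{5.4}$$
The Taylor polynomial of degree $q$ in $\zeta$ thus approximates $\Omega=\Omega(1)$ within $e^{Q^C}2^{-q}$. By Cauchy's estimate, the same holds for the coefficients in $\eta$.

Near $\zeta=0$, the logarithm of the displayed product is
$$\sum_{p\ge1,\,u\ge0}\zeta^{p+u+1}\chi_{p,u}\,h^um_p,\qquad\chi_{p,u}=[y^ph^u]\chi.$$
Here $\chi_{p,u}$ is a universal polynomial in $\xi,v,z,\eta$, of degree at most $p+u+1$ in $\xi$. So the Taylor polynomial is a universal polynomial in these variables and $h,m_1,\dots,m_q$.

**Step 3: truncation of the integrals.** For $|\zeta_t|\le1$ and $w\ge0$, expanding the squared modulus gives
$$\Big|1+w\sum_tx_t\zeta_t\Big|\le(1+w\bar x)\exp\Big(-\frac{w\sum_tx_t(1-\operatorname{Re}\zeta_t)}{(1+w\bar x)^2}\Big).\tag{5.5}$$
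The exponential factor is at least $e^{-1/2}$. By Stirling's formula and $\bar k^3/M^2=4\bar x^3\ell/a^3\le Q^C$,
$$I(1)\ge e^{-2\bar k^3/M^2}(1+\bar k/M)^M\prod_t(e\sqrt{k_t})^{-1}\ge e^{-Q^C}b^{-j/2}(1+2h\bar x)^M.\tag{5.6}$$
Together with (5.5) for $w=2h$, this shows that
$$|\langle\Psi\rangle|\le e^{Q^C}\sup|\Psi|.\tag{5.7}$$

Let $\psi(u)=(1+u)e^{-u}$, which lies in $[0,1]$ for $u\ge-1$. For $|\phi|\le\pi$, $|v|\le\pi a$ and $0\le z\le a$, we claim that
$$\mathcal E(\phi,v,z):=\sum_iw_i\big(1-\psi(zy_i)\cos(\phi+vy_i)\big)\ge c\big(b\phi^2+|v|^{1/2}+z^{1/2}\big)-C.\tag{5.8}$$
Indeed, $1-\psi\cos\ge\max(1-\psi,(1-\cos)/2)$, so $\mathcal E\ge cb\phi^2$ by (4.1). Next,
$$1-\cos vy\le2(1-\cos(\phi+vy))+\phi^2,$$
so $\mathcal E\ge c\sum_iw_i(1-\cos vy_i)$. Hence $\mathcal E\ge cu^2\sum_{|y_i|\le\pi/u}|y_i|^3$ for both $u=|v|$ and $u=z$. The second bound in (4.2) now gives (5.8).

A coefficient $[\eta^\nu]$ in $\Lambda$ selects at most $2Q^2$ vertices. A vertex selected by $\eta_{t,p}$ contributes zero unless $d_i\ge p$, and otherwise at most $Qw_i^p$ in modulus. Also $\sum_iw_i^p\le C^p$. Apply (5.5) to the unselected vertices. By (5.4) with $\phi=v=z=\eta=0$, we have $\prod_i(1+w_i\bar x)\le e^{Q^C}(1+2h\bar x)^M$. Integrating over $\phi$ and using (5.6) and (5.8), we get
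$$|[\eta^\nu]\langle\Omega\rangle|\le\exp\Big(Q^C-Q^{-C}\sum_t\big(|v_t|^{1/2}+z_t^{1/2}\big)\Big).$$
Since $U\le e^{Q^C}$, restricting every $|v_t|$ and $z_t$ to a sufficiently large power of $Q$ changes (5.2) by at most $e^{-2Q}$.

**Step 4: conclusion.** In the truncated integral, replace $\Omega$ by its Taylor polynomial of degree $q=Q^C$. By (5.7), this costs at most $e^{-2Q}$ if $C$ is large. Integrate using (5.1). The result is a polynomial in the required variables, multiplied by
$$U'=U\prod_{u=1}^q(1-2h\bar x+2uhg)^{-1}.$$
By (5.4) and (5.7), the value of that polynomial is at most $e^{Q^C}$. So it remains to approximate $U'$ within $e^{-Q^{C'}}$, for a given $C'$, by a polynomial whose degree is a power of $Q$.

Apart from the first product in (5.3), $U'$ is a product of at most $Q^C$ terms $(1-2h\bar x+uhg)^{\pm1}$ and $(x_t+ug)^{\pm1}$, with $|u|\le Q^C$. They lie in $[1/(2Q),2Q]$. For the reciprocals, truncate the series $1/X=(2Q)^{-1}\sum_l(1-X/(2Q))^l$.

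The logarithm of the first product is
$$\sum_{u<\bar k}\sum_{l\ge1}l^{-1}\ell^{-l}(1-2u/\ell)^{-l}.$$
Truncate this as a power series in $1/\ell$ and $u/\ell$. By Faulhaber's formula, $\ell^{-1}\sum_{u<\bar k}(u/\ell)^p$ is a polynomial in $\bar k/\ell=h\bar x$ and $1/\ell=hg$. Finally, truncate the exponential series. In each case $Q^C$ terms give the required accuracy. Taking the real part gives $P$. ∎

## 6. Proof of the local limit theorem

Fix $\mathbf s$. For positive integers $k_0,\dots,k_r$, let $F(k_0,\mathbf k)$ be the expected number of ordered $r$-tuples of distinct components with sizes $\mathbf k=(k_1,\dots,k_r)$ and surpluses $\mathbf s$ such that no other component has more than $k_0$ vertices. Put $x_t=k_t/b$ for $0\le t\le r$.

### 6.1. Inclusion–exclusion

**Lemma 10.** *For each large integer $L\ge\max_ts_t$ there is a polynomial $P_L$ of degree at most $L^C$ in $x_0,\dots,x_r,h,g,(m_p)_{1\le p\le L^C}$ such that*
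$$|b^rF-P_L|\le a^Ce^{-L^c}$$
*for every admissible pair with $a\ge L^C$ and all $x_0,\dots,x_r\in[1/L,L]$.*

*Proof.* There are at most $n^r\le a^C$ tuples. Given one, let $X$ count the other components with size in $(k_0,L^2k_0]$ and surplus at most $L$. By Lemma 7 we may replace the condition on the other components by $X=0$. With $J=L^3$,
$$\Big|\mathbf 1_{\{X=0\}}-\sum_{j<J}(-1)^j\binom Xj\Big|\le\binom{\Xi_L}J.$$
The right side has mean at most $e^{-L}$ by Lemma 6. So, up to the permitted error, $b^rF$ equals
$$\sum_{j<J}\frac{(-g)^j}{j!}\sum_{\mathbf k'\in(k_0,L^2k_0]^j}\ \sum_{\mathbf s'\in[0,L]^j}b^{r+j}R\big((\mathbf k,\mathbf k'),(\mathbf s,\mathbf s')\big).$$
The absolute values of the coefficients sum to at most $e^{2L^4}$. Apply Proposition 8 with $Q=L^5$. By Faulhaber's formula, $g\sum_{k_0<k\le L^2k_0}(gk)^p$ is a polynomial of degree $p+1$ in $(x_0,g)$. ∎

### 6.2. A convex set of parameters

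Substitute
$$m_1=\lambda,\qquad m_2=\sigma,\qquad m_p=\sum_i(y_i+2h)y_i^p\quad(p\ge3).\tag{6.1}$$
This makes $P_L$ a polynomial function of $\mathbf p=(\mathbf x,h,g,\lambda,\sigma,\mathbf y)$, with $\mathbf y\in\ell^3$. Choose $q=L^C\ge L^2$ so that it bounds the degree and so that Lemma 10 applies for $a\ge q$. Put
$$\delta=q^{-9},\qquad\omega=\delta^{12}.$$

Fix $\mathbf x^*\in[2/L,L/2]^{r+1}$. Let $\mathcal K_L$ be the set of $\mathbf p$ such that $(\sigma,\mathbf y)$ satisfies (1.2) and
$$x_t^*/2\le x_t\le2x_t^*,\quad h^2/B\le g\le\omega h,\quad|\lambda|\le B,\quad\sigma\le B,\quad y_i\ge-h.$$
This set is convex. On it, $0\le h\le B\omega$ and $\sum_i|y_i|^3\le B$. Write $\|\cdot\|$ for the supremum over $\mathcal K_L$, and define
$$\begin{aligned}\mathrm d(\mathbf p,\mathbf p')={}&\sum_t\frac{|x_t-x_t'|}{x_t^*}+\frac{|h-h'|}\omega+\frac{|g-g'|}{\omega^2}+|\lambda-\lambda'|+|\sigma-\sigma'|\\&+h+h'+\sum_i\big|y_i|y_i|^3-y_i'|y_i'|^3\big|.\end{aligned}$$
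We use the central point $\mathbf p^\circ=(\mathbf x^*,\omega,\omega^2/2,0,B/2,\mathbf 0)$.

**Lemma 11.** *Let $P$ arise from a polynomial by the substitution (6.1) and have degree at most $q$. Then*
$$x_t^*\|\partial_{x_t}P\|,\ \ \omega\|\partial_hP\|,\ \ \omega^2\|\partial_gP\|,\ \ \|\partial_\lambda P\|,\ \ \|\partial_\sigma P\|,\ \ \|\partial_{y_i}P\|$$
*are all at most $Cq^2\|P\|$. Moreover, $|P(\mathbf p)-P(\mathbf p')|\le Cq^8\|P\|\,\mathrm d(\mathbf p,\mathbf p')$ on $\mathcal K_L$.*

*Proof.* Markov's inequality states that a polynomial $\varphi$ of degree $q$ satisfies $\sup_{[0,1]}|\varphi'|\le2q^2\sup_{[0,1]}|\varphi|$. Apply it on the segments from $\mathbf p$ to two other points of $\mathcal K_L$, and subtract. This bounds the derivative at $\mathbf p$ in any direction in $\mathcal K_L-\mathcal K_L$ by $4q^2\|P\|$. Varying one coordinate of $\mathbf p^\circ$ gives the first claim. These bounds can be iterated.

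Now view $P$ as a function $\varphi$ of $y_i$ alone. By (6.1), $\varphi(y)-\varphi(0)$ is divisible by $y^3(y+2h)$. So $\varphi'$ is divisible by $y^2(y-y_0)$ for some $y_0\in[-2h,0]$. The Hermite remainder formula gives
$$\varphi'(y)=y^2(y-y_0)\varphi^{(4)}(u)/6\quad\text{for some }u\in[-2h,\max(y,0)].$$
If $u\ge0$, the point with $y_i=u$ lies in $\mathcal K_L$. If $u<0$, expand $\varphi^{(4)}$ at zero and use $hq^2\le1$. In both cases $|\varphi^{(4)}(u)|\le Cq^8\|P\|$. Hence
$$|\partial_{y_i}P|\le Cq^8\|P\|\,(|y_i|^3+hy_i^2).$$
Integrating along the segment from $\mathbf p$ to $\mathbf p'$ proves the second claim. ∎

Call a point *graphical* if it comes from an admissible pair and integers $k_t$. The $y_i$ may be listed in any order and padded with zeros.

**Lemma 12.** *For each $\mathbf p\in\mathcal K_L$ there is a graphical $\mathbf p'\in\mathcal K_L$ with $\mathrm d(\mathbf p,\mathbf p')\le C\delta$ and $a\le\delta^{-13}$.*

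*Proof.* Replace $\mathbf p$ by $(1-\delta)\mathbf p+\delta\mathbf p^\circ$, at a cost $O(\delta)$. Now $h\ge\delta\omega$, and (1.2) holds with slack $\delta$. The constraints on $x_t/x_t^*$, $g/\omega^2$, $\lambda$ and $\sigma$ hold with slack $c\delta$. Put
$$a=1/h,\qquad\kappa=\sigma-\sum_{y_i>\delta}y_i^3\in[\delta,B],\qquad D=\lceil\delta^{-2}\rceil.$$
Form a degree sequence from:

- a vertex of degree $2+\lfloor ay_i\rfloor$ for each of the at most $B\delta^{-3}$ entries $y_i>\delta$;
- $\lfloor\kappa a^3/(D(D-2)^2)\rfloor$ vertices of degree $D$;
- enough vertices of degree one to make $\sum_id_i(d_i-2)=2\lfloor\lambda a^2/2\rfloor$;
- enough vertices of degree two to make $\ell=2\lceil1/(2hg)\rceil$.

Since $h\le B\delta^{12}$, we have $h^3n_1=\kappa/(D-2)+O(\delta^9)$. This is positive and $O(\delta^2)$. So the first three groups use $O(\delta^2a^3)$ half-edges. Their number is even, because $d(d-2)\equiv d\pmod 2$. As $\ell\ge a^3h^2/g\ge\delta a^3$, the construction is possible. Vertices of degree two carry at least half of the half-edges, which gives (4.1).

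We have $\sigma_{\mathbf d}=\sigma+O(\delta^2)$. For $u\ge Dh$, the sum in (1.2) has not increased, so (1.2) persists. For $u<Dh$, its left side is at least
$$2h^3\sum_{d_i=D}(d_i-2)^2\ge c\delta^3\ge(Dh)^{1/2}\ge u^{1-\beta}.$$

Take $k_t=\lceil bx_t\rceil$. The rounding errors in $\mathbf x,g,\lambda$ are smaller than the slack. The entries of $\mathbf y$ that were removed or inserted have modulus at most $\delta$, so their fourth powers sum to $O(\delta)$. Rounding the other entries costs $O(h)$. ∎

Since $Cq^8\delta\le1/2$ for large $L$, Lemmas 11 and 12 give
$$\|P\|\le2\sup\{|P(\mathbf p)|:\mathbf p\in\mathcal K_L\text{ graphical with }a\le\delta^{-13}\}.\tag{6.2}$$
At these points $a\le L^C$, so the factors $a^C$ in Lemmas 7 and 10 are harmless.

### 6.3. Passing to the limit

Include $x_0$ in the definition of $H$. Put $W=e^{-H^c}$ if $x_0\le2\min_{t\ge1}x_t$, and $W=H^C$ otherwise.

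**Proposition 13.** *For $(\lambda,\sigma,\boldsymbol\theta)\in\mathcal P(B,\beta)$, the limit*
$$\tilde f=\lim_{L=2^l\to\infty}P_L(\mathbf x,0,0,\lambda,\sigma,\boldsymbol\theta)$$
*exists and is smooth in $\mathbf x,\lambda,\sigma$. It and each fixed derivative are $O(W)$. They are Lipschitz in $\boldsymbol\theta$ for the distance $\sum_i|\theta_i^4-\theta_i'^4|$, with constant $O(W)$. For every admissible pair,*
$$\big|b^rF-\tilde f-(\lambda_{\mathbf d}-\lambda)\partial_\lambda\tilde f-(\sigma_{\mathbf d}-\sigma)\partial_\sigma\tilde f\big|\le C(\Delta_1^2+\Delta_2)W.\tag{6.3}$$

*Proof.* Take $\mathbf x^*$ to be the point under consideration. Let $L$ run over powers of two, starting from the least $L_0\ge\max(2H,C)$. Put $D_{L_0}=P_{L_0}$, and $D_L=P_L-P_{L/2}$ for $L>L_0$. Lemma 10 and (6.2) give $\|D_L\|\le Ce^{-L^c}$ for $L>L_0$. Since $b^rF\le a^C$, they also give $\|D_{L_0}\|\le CH^C$.

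Suppose that $x_0^*\le2\min_{t\ge1}x_t^*$. Then at each point of $\mathcal K_{L_0}$, one of $\max_{t\ge1}x_t$, $1/x_0$ and $\max_ts_t$ is at least $H/12$. Lemma 7 gives $b^rF\le a^Ce^{-H^c}$, and so $\|D_{L_0}\|\le Ce^{-H^c}$.

In either case, after adjusting the constants in $W$,
$$\sum_LL^{C'}\|D_L\|=O(W)\quad\text{for each fixed }C'.\tag{6.4}$$
The point $\mathbf p_0=(\mathbf x,0,0,\lambda,\sigma,\boldsymbol\theta)$ belongs to every $\mathcal K_L$, and $\tilde f=\sum_LD_L(\mathbf p_0)$. The regularity claims follow from Lemma 11 and (6.4).

Let $\mathbf p_1$ be the graphical point of $(\mathbf d,a)$. By Lemma 5, $g/h=a^2/\ell\le Ca^{-\beta}$. So $\mathbf p_1\in\mathcal K_L$ for $L_0\le L\le L_*$, where $L_*\asymp a^c$ is a power of two. Also
$$\sum_i\big|y_i|y_i|^3-w_i^4\big|\le8h\sum_iw_i^3\le Ch.$$

If $L_0\le L_*$, then Lemma 10 gives
$$b^rF=\sum_{L\le L_*}D_L(\mathbf p_1)+O(a^Ce^{-L_*^c}),$$
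and the error is $O(hW)$. Integrate the derivative of $D_L$ from $\mathbf p_0$ to $\mathbf p_1$. As in Lemma 11, the coordinates $h,g,\mathbf y$ contribute at most $L^C\|D_L\|\Delta_2$. By the same lemma, $\partial_\lambda D_L$ and $\partial_\sigma D_L$ vary along the segment by at most $L^C\|D_L\|(\Delta_1+\Delta_2)$. The terms of $\tilde f$ and its derivatives with $L>L_*$ sum to $O(hW)$. Summing over $L$ with (6.4) proves (6.3).

If $L_0>L_*$, then $H\ge a^c$. After adjusting the constants in $W$, each term on the left of (6.3) is $O(hW)$. This is immediate except for $b^rF$ when $W=e^{-H^c}$. In that case Lemma 7 gives $b^rF\le a^Ce^{-a^c}$, and $F=0$ unless $H\le a^C$. ∎

*Proof of Theorems 1 and 2.* Define $f$ by setting $x_0=x_r$ in $\tilde f$. For $k_1>\dots>k_r\ge2$,
$$F(k_r-1,\mathbf k)\le\mathbb P(\mathbf Z=(\mathbf k,\mathbf s))\le F(k_r,\mathbf k).\tag{6.5}$$
The upper bound holds for all non-increasing $\mathbf k$. Changing $x_0$ by $g\le h$ costs $O(hW)$, so (6.3) gives the estimate in Theorem 1. If $k_r=1$, then $H\ge a$, and every term in that estimate is $O(he^{-H^c})$.

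We have $b^{-r}\sum_{\mathbf k,\mathbf s}e^{-H^c}\le C$, and the vectors $\mathbf k$ with a tie contribute $O(g)$ to this sum. By Lemma 7, the probability of fewer than $r$ components is $O(h)$. Replacing $f$ or its first derivatives by their averages over cells of side $g$ costs $O(ge^{-H^c})$.

By Lemma 12 with $L\to\infty$, every parameter triple has admissible pairs with $\Delta_1+\Delta_2\to0$. Summing the local estimate along these pairs shows that $f$ is a probability density. It also shows that $f$ does not depend on $B$ or $\beta$. Summing the local estimate for a general pair gives Theorem 2.

Finally, under (D) and Assumption 1, passing to the limit in (i) and (ii) shows that $(\lambda,\sum_i\theta_i^3,\boldsymbol\theta)\in\mathcal P(A,\beta)$. The convergence of $(d_i/a)$ in $\ell^3$, together with $\ell/a^3\to0$, gives $\Delta_1+\Delta_2\to0$. Now (1.1) identifies $f$. ∎

## 7. Proof for simple graphs

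Assume Assumption 1 and put $\varepsilon=a^2/\ell\ge h/A$. Let $F^{[i]}$ be the contribution to $F$ of the tuples that contain vertex $i$.

**Lemma 14.** *If $k_0\le2\min_{t\ge1}k_t$, then $b^rF^{[i]}\le Cw_i$.*

*Proof.* Let $F'$ be the value of $F$ for the degree sequence with $\mathscr C(i)$ deleted. Then
$$F-F^{[i]}=\mathbb E\big[\mathbf 1_{\{|\mathscr C(i)|\le k_0\}}F'\big].$$
Put $X=\sum_{l\in\mathscr C(i)}w_l^2$. The deletion removes at most $a^2X$ half-edges and lowers the sum in Assumption 1(ii) by at most $uX$. It changes $\lambda_{\mathbf d}$, $\sigma_{\mathbf d}$ and $\sum_lw_l^4$ by $O(X)$.

If $X\le c$, the new sequence therefore satisfies Assumption 1 with $2A$. Apply Proposition 13 to both sequences, with the parameters of Remark 1 for $\mathbf d$. This gives $b^r|F'-F|\le C(h+X)W$. Hence
$$b^rF^{[i]}\le CW\big(h+\mathbb P(|\mathscr C(i)|>k_0)+\mathbb E\min(X,1)\big).$$
By Lemma 6, the probability is at most $CHw_i$. Each of the first $\lceil b\rceil$ steps adds at most $2\sum_lw_l^3/b$ to $X$ in conditional mean. So, again by Lemma 6,
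$$\mathbb E\min(X,1)\le w_i^2+\mathbb P(T_i>b)+C\,\mathbb E\min(T_i,b)/b\le Cw_i.$$
Since $h\le w_i$ and $HW\le C$, the claim follows. ∎

The next lemma quantifies the classical computation of the probability of simplicity (see [12]).

**Lemma 15.** *Delete at most $r$ components with at most $\ell/2$ half-edges in total, and let $X$ be the sum of $w_i^2$ over their vertices. In the remaining configuration model, let $\mathcal V$ be the event that no component has more than $k_0\ge b/H$ vertices. Then*
$$\mathbb P(\mathcal V,\text{ simple})=\mathbb P(\mathcal V)\,\mathbb P(\text{simple})+O(H\varepsilon),\qquad\mathbb P(\text{simple})=e^{-3/4}+O((1+X)\varepsilon).$$

*Proof.* For a partial pairing $\pi$ with $e_{il}$ edges between $i$ and $l$, put
$$\mu(\pi)=(-1)^{|\pi|}\prod_{i<l}(1-e_{il}).$$
By the binomial theorem, the indicator of simplicity is the sum of $\mu(\pi)$ over the $\pi$ that are present. Each $\pi$ is present with probability at most $(C/\ell)^{|\pi|}$. Since $d_1^2/\ell=O(\varepsilon)$, for any fixed $K$,
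$$\sum_\pi|\mu(\pi)|(K/\ell)^{|\pi|}\le\prod_i\Big(1+\frac{Cd_i^2}\ell\Big)\prod_{i<l}\Big(1+\frac{Cd_i^2d_l^2}{\ell^2}\Big)\le C.\tag{7.1}$$
The terms in which $\pi$ touches $i$ sum to $O(d_i^2/\ell)$.

A uniform pairing becomes a uniform pairing containing $\pi$ if we install the pairs of $\pi$ one at a time, each time joining the two displaced partners. Only components that meet $\pi$ are affected. So $\mathbf 1_{\mathcal V}$ is unchanged unless one of them has more than $k_0/(2|\pi|)$ vertices. By Lemma 6,
$$|\mathbb P(\mathcal V\mid\pi)-\mathbb P(\mathcal V)|\le C|\pi|H\sum_{i\text{ touched by }\pi}w_i.$$
Summing with (7.1) gives the first claim, since $\sum_iw_id_i^2/\ell=O(\varepsilon)$.

The terms of (7.1) that use three or more half-edges of one vertex sum to
$$O\Big(\sum_id_i^4/\ell^2+\sum_{i,l}d_i^3d_l^3/\ell^3\Big)=O(\varepsilon).$$
The other nonzero terms consist of vertex-disjoint loops and double edges. Let $\ell'$ be the remaining total degree. Replacing the probabilities of these terms by $\ell'^{-|\pi|}$, and dropping disjointness, costs another $O(\varepsilon)$. So
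$$\mathbb P(\text{simple})=e^{-\nu/2-\nu^2/4}+O(\varepsilon),$$
where $\nu=\sum d_i(d_i-1)/\ell'$, summed over the remaining vertices. Finally, $\nu=1+O((1+X)\varepsilon)$. ∎

*Proof of Theorem 3.* By Lemma 15, the whole graph is simple with probability $e^{-3/4}+O(\varepsilon)$. By Proposition 13, the range $H>(\log a)^C$ contributes $O(h)$ to both errors. So let $H\le(\log a)^C$ and $k_0\in\{k_r-1,k_r\}$.

Let $F^{\rm s}$ be the contribution to $F$ of simple graphs. Let $F^{\rm bad}$ be the contribution of tuples that contain a loop or a double edge. Conditioning on the tuple and using Lemma 15, we get
$$|F^{\rm s}-e^{-3/4}F|\le F^{\rm bad}+C\varepsilon\sum_iw_i^2F^{[i]}+C\varepsilon H\,R(\mathbf k,\mathbf s).\tag{7.2}$$

To bound $F^{\rm bad}$, condition on a given loop at $i$ and delete it. This leaves a configuration model with $d_i$ reduced by two, and one surplus reduced by one. For a double edge between $i$ and $l$, contract it to a vertex of degree $d_i+d_l-4$. This reduces one size and one surplus by one. The new degree is positive, because $k_r\ge3$, and Assumption 1 persists with a larger $A$. Lemma 14 gives
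$$b^rF^{\rm bad}\le C\sum_i\frac{d_i^2}\ell w_i+C\sum_{i,l}\frac{d_i^2d_l^2}{\ell^2}(w_i+w_l)\le C\varepsilon.$$

The second term of (7.2) is $O(\varepsilon b^{-r})$ by Lemma 14. For the third, Lemma 7 and the case $W=H^C$ of Proposition 13 give
$$b^rR\le1+b^rF\big(\lceil b(\log a)^C\rceil,\mathbf k\big)\le(\log a)^{C'}.$$
Thus $b^r|F^{\rm s}/\mathbb P(\text{simple})-F|\le C\varepsilon(\log a)^C$. The inequalities (6.5) also hold on the event of simplicity, so the local bound follows. Summing it over $H\le(\log a)^C$ gives the total variation bound. ∎

## 8. The optimal rate for power laws

*Proof of Theorem 4.* We have $d_i\asymp a\theta_i$ for $i\le n$, so Assumption 1 follows as in Section 2.1. Also
$$|\sigma_{\mathbf d}-\sigma|\le Ch\sum_{i\le n}\theta_i^2+\sum_{i>n}\theta_i^3=O(a^{\tau-4}),\qquad\Delta_2\le Ch+\sum_{i>n}\theta_i^4=O(1/a).$$
Since $1/a\ll a^{\tau-4}\asymp n^{-(4-\tau)/(\tau-1)}$, Theorems 1 and 2 give the upper bound.

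For the lower bound, take $r=1$ and let $\varphi=\sum_sf$. Put $\theta_i^0=i^{-1/(\tau-1)}$ and $\sigma^0=\sum_i(\theta_i^0)^3$. We claim that $\partial_\sigma\varphi\not\equiv0$ at $(\lambda,\sum_i\theta_i^3,\boldsymbol\theta)$ for some $\boldsymbol\theta$ obtained by inserting finitely many entries into $\boldsymbol\theta^0$.

Suppose not. Insert $J$ entries $(\kappa/J)^{1/3}$ and let $J\to\infty$. Their fourth powers sum to $o(1)$. By Proposition 13, $\partial_\sigma\varphi\equiv0$ at $(\lambda,\sigma^0+\kappa,\boldsymbol\theta^0)$ for every $\kappa\ge0$. So the law of $\gamma_1$ at $(\lambda,\sigma,\boldsymbol\theta^0)$ does not depend on $\sigma\ge\sigma^0$.

On the other hand, replace $a$ by $ta$ in an approximating sequence. This shows that $t\gamma_1$ has the law with parameters $(\lambda/t^2,\sigma/t^3,\boldsymbol\theta^0/t)$. For $t=\sigma^{1/3}\to\infty$, these parameters eventually lie in $\mathcal P(2,\beta)$, so $t\gamma_1$ is tight. Hence $\gamma_1=0$ almost surely, contradicting the existence of a density. This proves the claim.

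Fix such a $\boldsymbol\theta$ and put $N=\lfloor a^{\tau-1}\rfloor$. Take the degrees $\lceil a\theta_i\rceil+2$ for $i\le N$, together with $N$ vertices of degree two and either $0$ or $N$ vertices of degree three. Add vertices of degree one until $\sum_id_i(d_i-2)=2\lfloor\lambda a^2/2\rfloor$.

Both sequences satisfy the hypotheses, and their values of $\sigma_{\mathbf d}$ differ by $6N/a^3$. For one of them, therefore, $|\sigma_{\mathbf d}-\sigma|\ge3N/a^3$. For that sequence, Theorem 2 gives
$$d_{\rm TV}\big(|\mathscr C_{(1)}|,\lceil b\gamma_1\rceil\big)=\tfrac12|\sigma_{\mathbf d}-\sigma|\,\|\partial_\sigma\varphi\|_1+O\big(a^{2(\tau-4)}+a^{-1}\big)\asymp a^{\tau-4}.\qquad∎$$

## Appendix A. Counting connected pairings

*Proof of Lemma 9.* We combine Wright's kernel decomposition [18] with Joyal's bijection [15]. Put $k=|V|$.

For $s=0$, there are $(k-2)!/\prod_i(d_i-1)!$ trees with the given degrees. Each arises from $\prod_id_i!$ pairings, which gives the claim.

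For $s\ge2$, repeatedly delete leaves and then suppress vertices of degree two. This leaves a kernel with vertex set $K$, degrees $p_i\ge3$ and $E=|K|+s-1$ edges. Its half-edges at $i$ can be chosen in
$$\binom{d_i}{p_i}=d_i\,a^{p_i-1}\pi_{p_i}(y_i)/p_i!$$
ways, and they can be paired in $K_\nu$ ways. Fix the kernel, and order and orient its edges. We count its extensions to $V$.

First choose the set $P$ of vertices that subdivide the first $E-1$ edges. They can be arranged, each with an incoming and an outgoing half-edge, in
$$\frac{(E+|P|-2)!}{(E-2)!}\prod_{i\in P}d_i(d_i-1)$$
ways. Next choose an outgoing half-edge at each of the other $k'=k-|K|-|P|$ vertices. Exactly $k'$ half-edges remain, and we match them to these outgoing ones in $k'!$ ways.

This produces trees attached to $K\cup P$, together with oriented cycles that carry trees. The cycles form a permutation of their vertices. Permutations are in bijection with linear orders, and the linear order supplies the subdivision of the last edge. Every extension arises exactly once.

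By the beta integral,
$$(E+|P|-2)!\,k'!=(e-1)!\int_0^1z^{E+|P|-2}(1-z)^{k'}dz.$$
Summing over $P$, the number of extensions is
$$(e-1)!\prod_{i\in V\setminus K}d_i\int_0^1\frac{z^{E-2}}{(E-2)!}\prod_{i\in V\setminus K}\big(1+(d_i-2)z\big)\,dz.\tag{A.1}$$
Replace $z$ by $hz$ and sum over kernels. The resulting power of $a$ is $\sum_K(p_i-1)-(E-1)=s$, as required.

For $s=1$, insert a new vertex $o$ of degree two into an edge. This multiplies the count by $2k$. Form the kernel without ever deleting or suppressing $o$. There are two cases.

If the kernel is a loop at $o$, the bijection above with $P=\varnothing$ gives $k!\prod_Vd_i$ pairings. Otherwise, the kernel is an edge from $o$ to a vertex $i$ that carries a loop. There are $2\cdot3\binom{d_i}3$ such kernels for each $i$, and (A.1) applies with $E=2$ and $k+1$ edges in total. Dividing by $2k$ gives
$$\frac{(k-1)!}2\prod_{i\in V}d_i\,\Big(1+\sum_{i\in V}(d_i-1)(d_i-2)\int_0^1\prod_{l\in V\setminus\{i\}}\big(1+(d_l-2)z\big)\,dz\Big).$$
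This is the claimed formula after replacing $z$ by $hz$. ∎

## References

[1] D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25 (1997).

[2] D. Aldous, V. Limic. The entrance boundary of the multiplicative coalescent. *Electron. J. Probab.* 3 (1998).

[3] S. Bhamidi, S. Dhara, R. van der Hofstad, S. Sen. Universality for critical heavy-tailed network models: metric structure of maximal components. arXiv:1703.07145.

[4] S. Bhamidi, S. Dhara, R. van der Hofstad, S. Sen. Global lower mass-bound for critical configuration models in the heavy-tailed regime. arXiv:2005.02566.

[5] S. Bhamidi, R. van der Hofstad, J. van Leeuwaarden. Novel scaling limits for critical inhomogeneous random graphs. *Ann. Probab.* 40 (2012).

[6] C.-F. Chen, J. Garza-Vargas, J. Tropp, R. van Handel. A new approach to strong convergence. arXiv:2405.16026.

[7] G. Conchon-Kerjan, C. Goldschmidt. The stable graph: the metric space scaling limit of a critical random graph with i.i.d. power-law degrees. *Ann. Probab.* 51 (2023).

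[8] S. Dhara, R. van der Hofstad, J. van Leeuwaarden, S. Sen. Critical window for the configuration model: finite third moment degrees. *Electron. J. Probab.* 22 (2017).

[9] S. Dhara, R. van der Hofstad, J. van Leeuwaarden, S. Sen. Heavy-tailed configuration models at criticality. arXiv:1612.00650.

[10] R. van der Hofstad, W. Kager, T. Müller. A local limit theorem for the critical random graph. *Electron. Commun. Probab.* 14 (2009).

[11] W. Hu, W. Sun. Perron–Wright asymptotics and critical component processes for inhomogeneous random graphs. arXiv:2610.23003.

[12] S. Janson. The probability that a random multigraph is simple. *Combin. Probab. Comput.* 18 (2009).

[13] S. Janson, J. Spencer. A point process describing the component sizes in the critical window of the random graph evolution. *Combin. Probab. Comput.* 16 (2007).

[14] A. Joseph. The component sizes of a critical random graph with given degree sequence. *Ann. Appl. Probab.* 24 (2014).

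[15] A. Joyal. Une théorie combinatoire des séries formelles. *Adv. Math.* 42 (1981).

[16] S. Orey. On continuity properties of infinitely divisible distribution functions. *Ann. Math. Statist.* 39 (1968).

[17] W. Sun. Uniform high order factorial moment bounds for the critical Erdős–Rényi component process. arXiv:2608.04799.

[18] E. M. Wright. The number of connected sparsely edged graphs. *J. Graph Theory* 1 (1977).
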